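\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ns}{\mathbb N}
\newcommand{\zs}{\mathbb Z}
\newcommand{\qs}{\mathbb Q}
\newcommand{\GA}{\mathbb A}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bu}{\bar u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Plane bipolar orientations, tandem walks and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plane bipolar orientations with prescribed face degrees are encoded by
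certain quadrant walks with large steps, called tandem walks.
Bousquet-M\'elou, Fusy and Raschel expressed their generating function
as the nonnegative part of an explicit series, and deduced that it is
D-finite when the degrees are bounded. We give a short proof of this
theorem. The explicit series visibly satisfies the recurrence relation
of the walks away from one axis, and on this axis there is a single
residue to compute. We also obtain elementary proofs of the two other
main results of these authors: the algebraic formula for walks ending
anywhere, and the asymptotic number of walks with given endpoints,
including its constant.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{planar map} is a drawing of a connected multigraph in the plane,
without crossings, considered up to deformation. It becomes a
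\emph{plane bipolar orientation} when its edges are directed in such a
way that there is no directed cycle, only one source and only one sink,
and these two vertices lie on the outer face. The enumeration of these
objects goes back to Tutte~\cite{Tutte}. In the language of chromatic
polynomials, he showed that triangulations of a digon with $2k$ inner
faces carry a total of
\begin{equation}\label{eq:tutte}
\frac{2\,(3k)!}{k!\,(k+1)!\,(k+2)!}
\end{equation}
bipolar orientations. Baxter~\cite{Baxter} later solved the problem for
general maps with $n$ edges.

Bousquet-M\'elou, Fusy and Raschel~\cite{BFR} went much further by
keeping track of all face degrees. A bijection of Kenyon, Miller,
Sheffield and Wilson~\cite{KMSW} turns this question into the
enumeration of \emph{tandem walks} confined to a quadrant. The main
theorem of~\cite{BFR}, recalled below as Theorem~\ref{thm:main}, is a
formula for the generating function of these walks. When the face
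degrees are bounded, it implies that this series is \emph{D-finite}: it
satisfies, in each of its variables, a linear differential equation with
polynomial coefficients.

We know of two proofs of this theorem, both in~\cite{BFR}. The first
(Sections~4 and~5 there) follows the method of Bostan, Bousquet-M\'elou
and Melczer~\cite{BBM}. For faces of degree at most $p+2$, it builds an
orbit of $(p+1)(p+2)$ algebraic points, eliminates the unknown boundary
series by symmetric function identities, and then carries out two
coefficient extractions involving Puiseux series. The second
(Section~7.1 there) is shorter. It rests on the bijection between walks
and \emph{marked} bipolar orientations, and on three local operations on
these maps; two inductions then produce the general formula.

The proof given here is a direct verification, which takes one lemma and
one residue computation (Sections~\ref{sec:invol} and~\ref{sec:check}).
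It involves no orbit and no map, and only one root $Y$ of the kernel.
The kernel is the divided difference of a Laurent polynomial $J(u)$, so
the substitution $u\mapsto Y$ is an involution that preserves $J$. This
involution changes the sign of residues. All the terms that contain $Y$
therefore drop out of the boundary condition, and a logarithmic
derivative is all that remains.

The same description of the kernel settles the two other main theorems
of~\cite{BFR}. The formula for walks with a free endpoint is checked in
a few lines. The asymptotic estimate for fixed endpoints was obtained
in~\cite{BFR} by adapting to periodic walks the limit theorems of Denisov
and Wachtel~\cite{DW}. We derive it from an exact formula by Laplace's
method.

Several ingredients are borrowed. The three theorems, with all their
formulas, are due to Bousquet-M\'elou, Fusy and Raschel. Our function $J$
is, up to normalization, the invariant $I_0$ that they introduce
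in~\cite[Sec.~9.3.1]{BFR} when discussing harmonic functions;
see~\cite{BBR,BH} for the role of Tutte's invariants in quadrant
problems. The polynomials $P_d$ of Section~\ref{sec:anywhere}, and their
link with the last-step recurrence, occur in the remarks that
follow~\cite[Thm.~3.2]{BFR}. Changing variables in a formal residue is a
classical way of proving Lagrange inversion~\cite{Gessel}. Saddle-point
analyses of constant term formulas for walks in cones can be found
in~\cite{BBM,Feierl,Nessmann}. Such an analysis is suggested for tandem
walks in~\cite[Sec.~8]{BFR}, where two special cases treated by Mishna
are reported. No result of~\cite{BFR} is used in our proofs.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:KMSW} recalls how orientations translate into walks,
and Section~\ref{sec:results} states the results. The main theorem is
proved in Section~\ref{sec:residue}, which does not depend on what
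follows it. Walks with a free endpoint are counted in
Section~\ref{sec:anywhere}, and asymptotics are treated in
Section~\ref{sec:asympt}. Section~\ref{sec:final} contains some
comments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From bipolar orientations to tandem walks}\label{sec:KMSW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{tandem walk} is a walk in $\zs^2$ made of \emph{SE steps}
$(1,-1)$ and \emph{face steps} $(-i,j)$, with $i,j\ge0$. The \emph{level}
of the face step $(-i,j)$ is $i+j$. In a plane bipolar orientation, the
outer face is bounded by two directed paths from the source to the sink,
the \emph{left} and \emph{right boundaries}.

\begin{Theorem}[Kenyon, Miller, Sheffield and Wilson~\cite{KMSW}]
\label{thm:KMSW}
Tandem walks of length $n$ from $(0,b)$ to $(c,0)$ that stay in $\ns^2$
are in bijection with plane bipolar orientations having $n+1$ edges, a
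left boundary of length $b+1$ and a right boundary of length $c+1$. Face
steps of level $r$ correspond to inner faces of degree $r+2$.
\end{Theorem}

This result serves only to rephrase statements on walks as statements on
maps. It plays no part in the enumeration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting tandem walks: the results}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}
Give each step the weight $t$, and each face step of level $r$ an
additional weight $z_r$. Let $Q^{a,b}_{c,d}$ be the generating function
of tandem walks from $(a,b)$ to $(c,d)$ that stay in $\ns^2$, and put
\[
Q^{(a,b)}(x,y)=\sum_{c,d\ge0}Q^{a,b}_{c,d}\,x^cy^d,\qquad
q_n(a,b;c,d)=[t^n]\,Q^{a,b}_{c,d}.
\]
By Theorem~\ref{thm:KMSW}, the series $txQ^{(0,b)}(x,0)$ counts bipolar
orientations with a left boundary of length $b+1$, according to edges,
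inner face degrees and length of the right boundary.

We fix $p\ge1$, set $z_r=0$ for $r>p$, and write $z=(z_0,\dots,z_p)$.
Since a monomial involves only finitely many $z_r$, and $p$ is arbitrary,
the exact formulas below hold for unbounded levels as well.

A bar denotes a reciprocal, as in $\bx=1/x$. The operator $[x^\ge]$ keeps
the monomials with a nonnegative exponent of $x$, and $\Res_u$ extracts
the coefficient of $u^{-1}$. Let $h_r(u,v)=u^r+u^{r-1}v+\dots+v^r$. The
step polynomial and the \emph{kernel} are
\[
S(x,y)=x\by+\sum_r z_r\,h_r(\bx,y),\qquad K(x,y)=1-tS(x,y).
\]
Let $Y\equiv Y(x)$ be the power series in $t$ that satisfies $K(x,Y)=0$,
that is,
\begin{equation}\label{eq:Y}
Y=tx+tY\sum_r z_r\,h_r(\bx,Y).
\end{equation}
Finally, let
\[
R(x)=1-\frac{\bx^2}{t}+\sum_r(r+1)z_r\,\bx^{r+2}.
\]

\subsection{Walks with prescribed endpoints}
Here is the main theorem, followed by its rational form.

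\begin{Theorem}[{\cite[Thm.~3.2]{BFR}}]\label{thm:main}
For $b\ge0$,
\begin{equation}\label{eq:main}
Q^{(0,b)}(x,y)=[x^\ge]\,\frac{-Y\,h_b(\bx,Y)\,R(x)}{yK(x,y)},
\end{equation}
where the fraction is expanded in $\qs[x,\bx,z]((t))[[y]]$. In
particular,
\begin{equation}\label{eq:main0}
Q^{(0,b)}(x,0)=[x^\ge]\,\frac{Y}{tx}\,h_b(\bx,Y)\,R(x).
\end{equation}
For each $p$, these series are D-finite in all their variables.
\end{Theorem}

\begin{Corollary}[{\cite[Cor.~3.3]{BFR}}]\label{cor:rat}
Let $S_2'$ be the derivative of $S$ in its second variable. Then
\[
Q^{(0,b)}(x,y)=[x^\ge][v^0]\,
\frac{tv^2\,S_2'(x,v)\,h_b(\bx,v)\,R(x)}{yK(x,y)\,K(x,v)},
\]
where the fraction is expanded in $\qs[x,\bx,v,\bar v,z]((t))[[y]]$.
\end{Corollary}

\subsection{Walks with a free endpoint}
Let $W=Y(1)$, and define polynomials $A_i$ in $W$ and $z$ by
\begin{equation}\label{eq:A}
\sum_{i\ge0}A_i\,\xi^i=
\Bigl(1-\xi W\sum_{i,k\ge0}\xi^iW^k\sum_{r>i+k}z_r\Bigr)^{-1}.
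\end{equation}

\begin{Theorem}[{\cite[Thm.~3.4]{BFR}}]\label{thm:alg}
For $a,b\ge0$,
\[
Q^{(a,b)}(1,1)=\frac Wt\,\sum_{i=0}^aA_i\,\sum_{j=0}^bW^j .
\]
\end{Theorem}

\subsection{Asymptotic number of walks}
In this subsection the $z_r$ are nonnegative reals, with $z_p>0$. Let
$\iota=\gcd\{r+2: z_r>0\}$, and let $\alpha$ be the positive solution of
$\alpha^2=\sum_r\binom{r+1}2z_r\alpha^{-r}$ (one side increases with
$\alpha$, the other decreases). Put
\begin{gather*}
\gamma=\sum_r\binom{r+2}2z_r\alpha^{-r},\qquad
\sigma^2=\frac1\gamma\sum_r\binom{r+2}3z_r\alpha^{-r},\\
\Lambda(\xi)=\frac1\gamma\sum_{0\le k<r}\binom{r-k+1}2z_r\alpha^{-r}\xi^k,
\end{gather*}
with $\sigma>0$, and define numbers $V(a,b)$ by
\begin{equation}\label{eq:V}
\sum_{a,b\ge0}V(a,b)\,\xi^a\eta^b=
\frac2\sigma\cdot\frac{1-\xi\eta}{(1-\xi)^3(1-\eta)^3\Lambda(\xi)} .
\end{equation}

\begin{Theorem}[{\cite[Thm.~3.5 and Sec.~8.2]{BFR}}]\label{thm:asympt}
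Fix $a,b,c,d\ge0$. As $n\to\infty$ subject to
$c-d\equiv a-b+2n \pmod\iota$,
\[
q_n(a,b;c,d)\sim
\frac{\iota\,V(a,b)\,V(d,c)\,\alpha^{a-b-c+d}}{4\sqrt3\,\pi\sigma^2}\;
\gamma^n\,n^{-4},
\]
and the constant is positive.
\end{Theorem}

Bipolar orientations correspond to $a=d=0$. In this case one only needs
the values $V(0,b)=\gamma(b+1)(b+2)/(\sigma\alpha^2)$, and the theorem
gives~\cite[Cor.~3.6]{BFR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A residue approach}\label{sec:residue}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The kernel and its involution}\label{sec:invol}
Write $u=\bx$ and
\[
s(u,v)=S(\bu,v),\qquad I(u)=\sum_rz_ru^{r+1}-\bu,\qquad J(u)=u/t-I(u).
\]
The Laurent polynomial $s$ is symmetric, and
\begin{equation}\label{eq:dd}
(u-v)\,s(u,v)=I(u)-I(v),\qquad
(u-v)\,K(\bu,v)=t\bigl(J(u)-J(v)\bigr).
\end{equation}
Moreover $R(x)=-u^2J'(u)$.

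We work in the ring $\GA=\qs[t,\bar t,u,\bu][[z]]$, ordering terms by
their degree in $z$ rather than in $t$. Each iteration of~\eqref{eq:Y}
gains one order in $z$ as well as in $t$. Thus $Y$ lies in $\GA$ and is
of the form $t\bu\,(1+O(z))$. In particular $Y$ is invertible, and we may
substitute $Y$ for $u$ in any $f\in\GA$. Denote the result by $f^*$, and
call $f$ \emph{invariant} if $f^*=f$.

\begin{Lemma}\label{lem:inv}
The Laurent polynomial $J(u)$ is invariant, and so are the symmetric
polynomials in $u$ and $Y$. If $f$ is invariant, then
$\Res_u fJ'(u)=0$.
\end{Lemma}

\begin{proof}
We have $J(Y)=J(u)$ by~\eqref{eq:dd}. The identity $s(u,Y)=1/t$ gives
$s(Y,Y^*)=1/t$ by substitution, and $s(Y,u)=1/t$ by symmetry. So both
$Y^*$ and $u$ solve the equation $v=t/Y+tv\sum_rz_rh_r(Y,v)$, which
determines $v$ order by order in $z$. Hence $Y^*=u$, and the first claim
follows.

Next, with $Y'=\partial Y/\partial u$, every $g\in\GA$ satisfies
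\[
\Res_u g^*\,Y'=-\Res_u g .
\]
It is enough to check this for $g=u^k$. If $k\ne-1$ then $Y^kY'$ is a
derivative, and has no residue. If $k=-1$ we use
$Y'/Y=-\bu+\bigl(\log(uY/t)\bigr)'$. Now take $g=fJ'(u)$. Differentiating
$J(Y)=J(u)$ shows that $g^*Y'=g$, so that $\Res_ug=-\Res_ug$.
\end{proof}

\subsection{Proof of the formula}\label{sec:check}
By deleting the last step of a walk, we see that the series
$X_{c,d}=Q^{0,b}_{c,d}$ satisfy, for $c,d\ge0$,
\begin{equation}\label{eq:rec}
X_{c,d}=\one_{(c,d)=(0,b)}+t\,\one_{c>0}\,X_{c-1,d+1}
+t\sum_{i\ge0}\sum_{j=0}^dz_{i+j}\,X_{c+i,d-j}.
\end{equation}
They belong to $\qs[t,\bar t][[z]]$, because the endpoints and the levels
of the face steps determine the number of SE steps. In this ring the
system~\eqref{eq:rec} has only one solution, by induction on the degree
in $z$ and, for a given degree, on $c$.

Let $F=\sum_{c\in\zs,\,d\ge0}F_{c,d}\,x^cy^d\in\GA[[y]]$ be the fraction
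in~\eqref{eq:main}. The product $K(x,y)F$ involves only the power
$y^{-1}$ of $y$. Therefore, for all $c\in\zs$ and $d\ge0$,
\[
F_{c,d}=t\,F_{c-1,d+1}+t\sum_{i\ge0}\sum_{j=0}^dz_{i+j}\,F_{c+i,d-j}.
\]
This is~\eqref{eq:rec} when $c>0$. It is also~\eqref{eq:rec} when $c=0$,
provided that $tF_{-1,d+1}=\one_{d=b}$. So~\eqref{eq:main} will follow
from the identity
\begin{equation}\label{eq:goal}
t\,[x^{-1}]F=y^{b+1}.
\end{equation}

To prove it, introduce two polynomials in $y$ with constant term $1$:
\begin{align}
N(u,y)&=-uy\,K(\bu,y)/t=1-uy/t+uy\sum_rz_rh_r(u,y),\label{eq:N}\\
M(u,y)&=y\bigl(J(y)-J(u)\bigr)=(1-y\bu)\,N(u,y).\label{eq:M}
\end{align}
The last equality is~\eqref{eq:dd}. Writing $h_b$ for $h_b(u,Y)$, we have
\begin{equation}\label{eq:F}
F=-\frac{u^3\,Yh_b\,J'(u)}{t\,N},\qquad\text{hence}\qquad
t\,[x^{-1}]F=-\Res_u\frac{(u-y)\,Yh_b}{M}\,J'(u).
\end{equation}
Since $h_{b+1}=u^{b+1}+Yh_b$, the numerator splits as
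\[
(u-y)\,Yh_b=\bigl(uYh_b-y\,h_{b+1}\bigr)+y\,u^{b+1}.
\]
The bracket is symmetric in $u$ and $Y$, and $M$ depends on $u$ only
through $J(u)$. By Lemma~\ref{lem:inv}, applied to each coefficient in
$y$, the bracket does not contribute to the residue. As
$\partial_uM=-yJ'(u)$, we are left with
\[
t\,[x^{-1}]F=\Res_u u^{b+1}\,\frac{\partial_uM}{M}
=\Res_u u^{b+1}\Bigl(\sum_{k\ge1}\frac{y^k}{u^{k+1}}
+\frac{\partial_uN}{N}\Bigr)=y^{b+1},
\]
because $\partial_uN/N$ contains no negative power of $u$. This
proves~\eqref{eq:goal}, and thus~\eqref{eq:main}. Setting $y=0$
gives~\eqref{eq:main0}.\qed

\subsection{The rational form and D-finiteness}
The polynomial $vK(x,v)$ vanishes at $v=Y$ and equals $v+O(t)$. Hence
$K(x,v)=(1-Y/v)B(v)$, where $B(v)=1+O(t)$ is a polynomial in $v$. Take
the logarithmic derivative in $v$, expand it in powers of $t$, and read
off the coefficient of $v^{-k-1}$. This gives
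\begin{equation}\label{eq:Yk}
Y^k=-t\,\Res_v\frac{v^k\,S_2'(x,v)}{K(x,v)}\qquad(k\ge1).
\end{equation}
Inserting~\eqref{eq:Yk} in the numerator of~\eqref{eq:main} proves
Corollary~\ref{cor:rat}.

As in~\cite{BBM,BFR}, D-finiteness now comes from Lipshitz's theorem on
diagonals~\cite{Lipshitz}, in the following standard form. If a rational
function expands as a power series in $t$ whose coefficients are Laurent
polynomials in the other variables, then extracting constant terms and
nonnegative parts in these variables yields a D-finite series.
By~\eqref{eq:N}, the fraction of Corollary~\ref{cor:rat} is of this type
once we replace $y$ by $t^2y$ and multiply by $t$. So
$tQ^{(0,b)}(x,t^2y)$ is D-finite, and so is its constant term in $y$. An
invertible monomial change of variables preserves D-finiteness. The proof
of Theorem~\ref{thm:main} is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
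\section{Walks with a free endpoint: algebraic solution}
\label{sec:anywhere}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now let the starting point vary, and delete the first step of the
walk. For a function $\phi$ and $a,b\ge0$, put
\[
T\phi(a,b)=\phi(a+1,b-1)+\sum_{i=0}^a\sum_{j\ge0}z_{i+j}\,\phi(a-i,b+j).
\]
Let $P_a(v)=[\xi^a]\,1/N(\xi,v)$, a polynomial in $v$, $1/t$ and $z$.
Directly from the definition of $T$,
\begin{equation}\label{eq:T}
(1-tT)\bigl(w^{b+1}P_a(v)\bigr)
=w^{b+1}\,[\xi^a]\,\frac{K(\bar\xi,w)}{N(\xi,v)}
=-\frac{t\,w^{b+1}}{v}\,[\xi^{a+1}]\,
\frac{K(\bar\xi,w)}{K(\bar\xi,v)} .
\end{equation}
In particular,
\begin{equation}\label{eq:eigen}
(1-tT)\bigl(v^{b+1}P_a(v)\bigr)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The function $\phi(a,b)=Q^{(a,b)}(1,1)$ is the only solution, in power
series in $t$, of $(1-tT)\phi=1$ with the boundary condition
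$\phi(a,-1)=0$.

Since $s(1,W)=1/t$, we have
\[
N(\xi,W)=\xi W\bigl(s(\xi,W)-s(1,W)\bigr)
=(1-\xi)\Bigl(1-\xi W\sum_{i+k<r}z_r\,\xi^iW^k\Bigr).
\]
Thus $P_a(W)=A_0+\dots+A_a$, and the claimed expression is the power
series
\[
\phi(a,b)=\frac{W}{t(1-W)}\,\bigl(1-W^{b+1}\bigr)P_a(W).
\]
It vanishes at $b=-1$. By~\eqref{eq:eigen}, the operator $1-tT$ kills
$W^{b+1}P_a(W)$. Finally $J(W)=J(1)$, so that~\eqref{eq:dd} gives
$K(\bar\xi,1)/K(\bar\xi,W)=(W-\xi)/(1-\xi)$. By~\eqref{eq:T} with $w=1$
and $v=W$, we get $(1-tT)P_a(W)=t(1-W)/W$. Hence $(1-tT)\phi=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic enumeration by Laplace's method}\label{sec:asympt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An exact formula for arbitrary endpoints}
In this section $s$ stands for $s(u,v)$, subscripts $u$ and $v$ denote
partial derivatives, and $\Res=\Res_u\Res_v$. If $g$ is a polynomial in
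$1/t$, let $\hat g$ be the result of replacing $1/t$ by $s$. Then
\begin{equation}\label{eq:hat}
[t^n]\,\frac{g}{1-ts}=\hat g\,s^n\qquad(n\ge0).
\end{equation}
By~\eqref{eq:dd}, $\hat J(u)$ and $\hat J(v)$ are the same symmetric
Laurent polynomial
\[
\lambda=us-I(u)=vs-I(v).
\]
So $\hat M(u,\xi)$ and $\hat M(v,\xi)$ are both equal to
\[
m(\xi)=\xi\bigl(s\xi-I(\xi)-\lambda\bigr)
=1-\lambda\xi+s\xi^2-\sum_rz_r\xi^{r+2}.
\]
By~\eqref{eq:M} and the symmetry of $N$, we have
$\sum_a\hat P_a(w)\xi^a=(1-\xi/w)/m(\xi)$ for $w=u$ and for $w=v$. The
symmetric Laurent polynomials
\[
\Psi_{a,b}=\frac{u^{b+1}\hat P_a(u)-v^{b+1}\hat P_a(v)}{u-v}
\]
thus have the generating function
\begin{equation}\label{eq:Psi}
\sum_{a,b\ge0}\Psi_{a,b}\,\xi^a\eta^b
=\frac{1-\xi\eta}{(1-u\eta)(1-v\eta)\,m(\xi)} .
\end{equation}
(The factor $1-\xi\eta$ has a counterpart in~\cite[Prop.~4.3]{BFR}.) We
also need an Euler--Poisson--Darboux operator, which acts on symmetric
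Laurent polynomials by
\[
Lf=\frac{\partial_u\partial_v\bigl((u-v)f\bigr)}{u-v}
=f_{uv}-\frac{f_u-f_v}{u-v}.
\]
It satisfies
\begin{equation}\label{eq:L}
L(fg)=f\,Lg+g\,Lf+f_ug_v+f_vg_u,\qquad Ls=Lh_b=0,\qquad L(uv)=2 .
\end{equation}

\begin{Proposition}\label{prop:exact}
Let $a,b,c,d,n\ge0$ and $G=L(uv\,\Psi_{a,b}\Psi_{d,c})$. Then
\begin{align}
q_n(a,b;c,d)&=-\frac12\,\Res\,
uv\,(u-v)^2\,\Psi_{a,b}\Psi_{d,c}\,s_us_v\,s^n\label{eq:ex1}\\
&=-\frac1{2(n+1)(n+2)}\,\Res\,(u-v)^2\,G\,s^{n+2}.\label{eq:ex2}
\end{align}
\end{Proposition}

\begin{proof}
First take $a=0$, so that $\Psi_{0,b}=h_b(u,v)$. By
Theorem~\ref{thm:main}, \eqref{eq:F} and~\eqref{eq:Yk},
\[
Q^{0,b}_{c,d}=\Res\,u^{c+2}\,v\,h_b(u,v)\,P_d(u)\,J'(u)\,
\frac{s_v}{1-ts}.
\]
Replacing $1/t$ by $s$ turns $J'(u)$ into $s-I'(u)$, which is
$-(u-v)s_u$ by~\eqref{eq:dd}. So~\eqref{eq:hat} gives
\[
q_n(0,b;c,d)=-\Res\,uv\,(u-v)\,h_b(u,v)\,u^{c+1}\hat P_d(u)\,s_us_v\,s^n .
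\]
Averaging with the expression in which $u$ and $v$ are exchanged, we
obtain~\eqref{eq:ex1} for $a=0$.

For $b\ge1$, both sides of~\eqref{eq:ex1} satisfy
$\phi_{n+1}(a,b)=T\phi_n(a,b)$. On the left this is the first-step
decomposition. On the right it holds because $T\Psi=s\Psi$,
by~\eqref{eq:eigen}. This relation expresses $\phi_n(a+1,b-1)$ in terms
of values at abscissas at most $a$. Hence~\eqref{eq:ex1} follows by
induction on $a$.

Finally, \eqref{eq:L} gives $L(s^{n+2})=(n+1)(n+2)\,s_us_vs^n$. We
substitute this in~\eqref{eq:ex1} and integrate by parts, using
$\Res f\,g_{uv}=\Res g\,f_{uv}$. This yields~\eqref{eq:ex2}.
\end{proof}

\subsection{The critical point}
From now on the $z_r$ are as in Theorem~\ref{thm:asympt}. Let
$\rho=1/\alpha$. The definitions of $\alpha$, $\gamma$ and $\sigma$
amount to
\begin{equation}\label{eq:crit}
I''(\rho)=0,\qquad I'(\rho)=\gamma,\qquad
\rho^2I'''(\rho)=6\gamma\sigma^2 .
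\end{equation}
Since $s$ is the divided difference of $I$, it follows that
\begin{equation}\label{eq:taylor}
s=\gamma+\gamma\sigma^2\rho^{-2}\,h_2(u-\rho,v-\rho)
+O\bigl(|u-\rho|^3+|v-\rho|^3\bigr).
\end{equation}

\begin{Lemma}\label{lem:G}
We have
\[
G(\rho,\rho)=\frac{\sigma^2}{2\gamma^2\rho^4}\,
\alpha^{a-b-c+d}\,V(a,b)\,V(d,c)>0 .
\]
\end{Lemma}

\begin{proof}
Call a symmetric Laurent polynomial $f$ \emph{flat} if $f_u$, $f_v$ and
$Lf$ vanish at $(\rho,\rho)$. By~\eqref{eq:L}, flat polynomials form an
algebra. It contains $s$, by~\eqref{eq:taylor}. It also contains
$\lambda$: indeed $\lambda_u=vs_u$ and $\lambda_v=us_v$, while
$(u-v)\lambda=vI(u)-uI(v)$ shows that $L\lambda=(I'(u)-I'(v))/(u-v)$.
So the coefficients of $1/m(\xi)$ are flat.

By~\eqref{eq:Psi}, each $\Psi_{a,b}$ is a combination of the $h_j$ with
flat coefficients. Hence $L\Psi_{a,b}$ vanishes at $(\rho,\rho)$. We now
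apply~\eqref{eq:L} to the product $uv\,\Psi_{a,b}\Psi_{d,c}$, noting that
$f_u=f_v$ on the diagonal when $f$ is symmetric. We find
\[
G(\rho,\rho)=2\,U_{a,b}\,U_{d,c},\qquad\text{where}\quad
U_{a,b}=\bigl(\Psi_{a,b}+\rho\,\partial_u\Psi_{a,b}\bigr)(\rho,\rho).
\]
By~\eqref{eq:Psi} and flatness again,
\[
\sum_{a,b}U_{a,b}\,\xi^a\eta^b
=\frac{1-\xi\eta}{(1-\rho\eta)^3\,m_0(\xi)},
\]
where $m_0(\xi)=\xi\bigl(I(\rho)+\gamma(\xi-\rho)-I(\xi)\bigr)$ is the
value of $m(\xi)$ at $u=v=\rho$. By~\eqref{eq:crit}, the polynomial
$m_0(\rho\xi)$ is divisible by $(1-\xi)^3$. It differs from
$-\sum_rz_r(\rho\xi)^{r+2}$ by a polynomial of degree at most $2$, and the
Euclidean quotient of $-\xi^{r+2}$ by $(1-\xi)^3$ is
$\sum_{0\le k<r}\binom{r-k+1}2\xi^k$. Therefore
$m_0(\rho\xi)=\gamma\rho^2(1-\xi)^3\Lambda(\xi)$. Replacing $(\xi,\eta)$
by $(\rho\xi,\eta/\rho)$ and comparing with~\eqref{eq:V}, we obtain
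\[
U_{a,b}=\frac{\sigma}{2\gamma\rho^2}\,\alpha^{a-b}\,V(a,b),
\]
which gives the value of $G(\rho,\rho)$.

It remains to see that $V(a,b)>0$. The coefficients of $\Lambda$ are
nonincreasing and $\Lambda(0)>0$. So $1/((1-\xi)\Lambda(\xi))$ has
nonnegative coefficients and a positive constant term. In~\eqref{eq:V}
this series is multiplied by $2/\sigma$ and by
\[
\frac{1-\xi\eta}{(1-\xi)^2(1-\eta)^3}
=\frac1{(1-\xi)(1-\eta)^3}+\frac{\xi}{(1-\xi)^2(1-\eta)^2},
\]
all of whose coefficients are positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asympt}}
With $u=\rho e^{i\theta}$ and $v=\rho e^{i\varphi}$,
formula~\eqref{eq:ex2} becomes
\begin{equation}\label{eq:int}
q_n(a,b;c,d)=-\frac1{8\pi^2(n+1)(n+2)}\iint_{[-\pi,\pi]^2}
uv\,(u-v)^2\,G\,s^{n+2}\,d\theta\,d\varphi .
\end{equation}
On this torus $|s|\le\gamma$, with equality if and only if all the
monomials of $s$ have the same argument. Comparing $u^p$ with $u^{p-1}v$,
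and then $u^r$ with $1/(uv)$ for each $r$ such that $z_r>0$, we see that
this happens exactly at the $\iota$ points $u=v=\rho\omega$, where
$\omega^\iota=1$.

These points contribute equally. Indeed, replacing $(u,v)$ by
$(\omega u,\omega v)$ multiplies $s$ by $\omega^{-2}$ and $\lambda$ by
$\omega^{-1}$, and so changes $m(\xi)$ into $m(\xi/\omega)$.
By~\eqref{eq:Psi}, it multiplies $\Psi_{a,b}$ by $\omega^{b-a}$, and thus
$G$ by $\omega^{b-a+c-d}$. The integrand of~\eqref{eq:int} is then
multiplied by $\omega^{b-a+c-d-2n}$, which is $1$ by assumption.

Near $\theta=\varphi=0$ we have, by~\eqref{eq:taylor} and up to terms of
order $3$,
\[
s=\gamma\bigl(1-\sigma^2(\theta^2+\theta\varphi+\varphi^2)\bigr),\qquad
uv\,(u-v)^2\,G=-\rho^4\,G(\rho,\rho)\,(\theta-\varphi)^2 .
\]
In particular $|s|\le\gamma e^{-\varepsilon(\theta^2+\varphi^2)}$ in a
neighbourhood of this point, for some $\varepsilon>0$. Outside the
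$\iota$ rotated copies of this neighbourhood, the integrand is
exponentially smaller than $\gamma^n$. Inside, we rescale $\theta$ and
$\varphi$ by $\sigma\sqrt n$ and apply dominated convergence. This gives
\[
q_n(a,b;c,d)\sim
\frac{\iota\,\rho^4\,G(\rho,\rho)\,\gamma^{n+2}}{8\pi^2\sigma^4\,n^4}
\iint_{\mathbb R^2}(\theta-\varphi)^2\,
e^{-(\theta^2+\theta\varphi+\varphi^2)}\,d\theta\,d\varphi .
\]
In the variables $\theta\pm\varphi$ the integral factors, and its value
is $4\pi/\sqrt3$. Lemma~\ref{lem:G} concludes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final comments}\label{sec:final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Orientations of a digon}
When $a=b=c=d=0$ we have $G=2$, and~\eqref{eq:ex2} reduces to
\[
q_n(0,0;0,0)=\frac2{(n+1)(n+2)}
\Bigl([u^{-2}v^{-2}]-[u^{-3}v^{-1}]\Bigr)\,s(u,v)^{n+2}.
\]
For triangulations, $s=u+v+1/(uv)$ and $n=3k$. The two coefficients are
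then trinomial coefficients, and one recovers Tutte's
numbers~\eqref{eq:tutte}. For quadrangulations, $s=u^2+uv+v^2+1/(uv)$ and
$n=2k$. The first values are $1,0,1,2,14$, in agreement with the
recurrence relation given in the introduction of~\cite{BFR}.

\subsection{What the longer proofs provide}
Our proofs of Theorems~\ref{thm:main} and~\ref{thm:alg} check formulas
that are given in advance, whereas the method of~\cite{BBM} finds them
and applies to many other step sets. We do not recover the bijective
explanations of~\cite[Sec.~7]{BFR}, nor those of Chyzak and
Yeats~\cite{CY} for walks with a free endpoint. Likewise, the limit laws
for conditioned random walks of~\cite[Sec.~8]{BFR} are bypassed here, not
reproved.

\end{document}
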